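\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,mathrsfs}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\eqA}{\mathscr{A}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\aecodim}{\eqA_e\text{-}\operatorname{codim}}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Mond's inequality holds up to a constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
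Let $f:(\CC^n,S)\to(\CC^{n+1},0)$ be a germ with isolated instability, either of corank one or of any corank in Mather's nice dimensions. We prove that its $\eqA_e$-codimension is at most $C_n\,\mu_I(f)$, where $\mu_I(f)$ is the image Milnor number and $C_n$ depends only on $n$. Thus the inequality conjectured by Mond holds up to a constant factor in the whole range where it is formulated. This strengthens the statement of Gim\'enez Conejero and Nu\~no-Ballesteros that $\mu_I(f)=0$ implies stability. As applications, we bound the order of determinacy of $f$ and the multiplicity of its image in terms of $\mu_I(f)$.
\end{abstract}

\maketitle

\section{Introduction}

A recurring principle in the deformation theory of singularities is that the number of parameters needed to deform a germ is controlled by the topology which the deformation creates. For an isolated hypersurface singularity this is the inequality $\tau\le\mu$ between the Tjurina and Milnor numbers. For map germs $(\CC^n,S)\to(\CC^p,0)$ with $n\ge p$ in the nice dimensions, it is a theorem of Damon and Mond \cite{DM}. We are concerned with the case $p=n+1$.

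Suppose that $f:(\CC^n,S)\to(\CC^{n+1},0)$ is $\eqA$-finite, and that it has corank one or $(n,n+1)$ are nice dimensions, which means $n\le14$ (see \cite{Mather}). Then $f$ has a stable perturbation, whose image is homotopy equivalent to a bouquet of $n$-spheres. Mond called their number the \textit{image Milnor number} $\mu_I(f)$, and proposed in \cite{Mond91} the following analogue of $\tau\le\mu$.

\begin{conjecture}[Mond]\label{conj}
For such a germ, $\aecodim(f)\le\mu_I(f)$, and equality holds if $f$ is weighted homogeneous.
\end{conjecture}

This was proved for $n=1,2$ in \cite{dJvS,Mond91,Mond95}, and recently by Rim\'anyi \cite{Ri} for corank one monogerms with $n=3$. There are also results for special classes, such as germs of codimension one \cite{CMW,GN} and augmentations \cite{BO}, and an approach through the Cohen--Macaulay property of a Jacobian module \cite{FNP}. In the full range of the conjecture, the closest result to ours is the weak version of Gim\'enez Conejero and Nu\~no-Ballesteros (\cite{GN}, after \cite{GN1} in corank one): $\mu_I(f)=0$ if and only if $f$ is stable. It gives no bound on the codimension once $\mu_I(f)\ge1$.

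In this paper we prove that all the germs of Conjecture \ref{conj} satisfy
\[
\aecodim(f)\le C_n\,\mu_I(f),
\]
with $C_n$ depending only on $n$ (Theorem \ref{main}). The constant is independent of the corank, the multiplicity and the number of branches, and a single constant serves for all the nice dimensions. The constant we obtain is very large, so the theorem does not give Conjecture \ref{conj} itself.

The idea is to annihilate the $\eqA_e$-normal space by bounded powers of the elements of an ideal whose colength is linear in $\mu_I(f)$. This ideal is the intersection of two others. The first, constructed in Section \ref{sec:polar}, consists of functions that are small wherever $f$ is close to being unstable. The second, constructed in Section \ref{sec:mono}, is a multiplier ideal, and its elements are small wherever many sheets of the image come together. In Section \ref{sec:main} we filter the normal space by Fitting ideals, and show that each step is governed by a matrix which does not depend on $f$. The \L ojasiewicz exponents of these universal matrices provide the bounded powers. We then deduce that the order of determinacy of $f$ is at most linear in $\mu_I(f)$, and we bound the multiplicity of the image with the optimal exponent.

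Our general reference for stability, finite determinacy and versal unfoldings is \cite{MN}.

\section{Unstable germs and the polar variety}\label{sec:polar}

We call a germ $f:(\CC^n,S)\to(\CC^{n+1},0)$ \textit{admissible} if it is $\eqA$-finite and either $n\le14$ or all its branches have corank at most one. From now on $f$ is admissible, $X$ is its image and $g$ is a reduced equation of $X$. If $f_u$ is a small perturbation of $f$, its multigerm $(f_u)_y$ over a point $y$ of its image $X_u$ is again admissible.

We write $\ell$ for dimension over $\CC$, and put $R=\OO_{\CC^{n+1},0}$ and $M=\OO_{\CC^n,S}$. Then $\theta(f)=M^{n+1}$ and $\aecodim(f)=\ell(T^1)$, where $T^1$ is the $R$-module
\[
T^1=\frac{\theta(f)}{T\eqA_ef}=\frac{M^{n+1}}{df\cdot M^n+R^{n+1}}.
\]
Let $Q=M/\mathfrak m_RM$ and $m=\ell(Q)$. By Nakayama's lemma, $f$ is stable if and only if
\begin{equation}\label{eq:stable}
Q^{n+1}=df\cdot Q^n+\CC^{n+1}.
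\end{equation}
The notation $\varphi\lesssim\psi$ means that $\varphi$ is bounded by a constant times $\psi$ near the point under consideration. These implicit constants may depend on all the data.

We use the following standard facts (see \cite{Mather,MN}).
\begin{enumerate}
\item[(a)] For each $n$ there are finitely many $\eqA$-classes of admissible stable germs. Their branches are weighted homogeneous, with positive weights, in suitable coordinates.
\item[(b)] If a stable germ has branches of coranks $c_i$, then $\sum_i(c_i^2+c_i+1)\le n+1$. This follows from multitransversality, since $\Sigma^c$ has codimension $c(c+1)$.
\item[(c)] Let $F(x,u)=(f_u(x),u)$, $u\in\CC^r$, be a versal unfolding of $f$, and let $G(y,u)=g_u(y)$ be a reduced equation of its image. Then $f_u$ is stable for $u$ outside a proper analytic subset, the bifurcation set. For such $u$, Siersma's theorem \cite[Theorem 2.3]{Si} gives
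\begin{equation}\label{eq:siersma}
\mu_I(f)=\sum_{y\notin X_u}\mu(g_u;y).
\end{equation}
\end{enumerate}

\begin{definition}
The \textit{polar variety} $\Gamma$ of the versal unfolding $F$ is the germ at the origin, with reduced structure, of the closure of
\[
\{(y,u):\ G(y,u)\ne0,\ d_yG(y,u)=0\}.
\]
\end{definition}

The corresponding set for a stabilisation is studied in \cite{GN}.

\begin{lemma}\label{polar}
The germ $\Gamma$ is empty if and only if $\mu_I(f)=0$. Otherwise it has pure dimension $r$ and is finite over $(\CC^r,0)$, of degree at most $\mu_I(f)$. Moreover, a point $(y,u)$ of the image of $F$ close to the origin lies in $\Gamma$ if and only if $\mu_I\big((f_u)_y\big)>0$.
\end{lemma}

\begin{proof}
At a point where $(f_u)_y$ is stable, $F$ is a trivial unfolding. So, in coordinates preserving $u$, the function $G$ is a unit times a function $\gamma(y)$. Since $|\gamma|/|d\gamma|$ tends to zero as we approach the point from outside $\{\gamma=0\}$, the point is not in $\Gamma$. Also, $g$ has no critical points outside $X$ near the origin. Hence $\Gamma\cap\{u=0\}\subset\{0\}$, and $\Gamma$ is finite over $\CC^r$.

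A dense open subset of $\Gamma$ is defined by $n+1$ equations, so each component has dimension $r$ and maps onto $(\CC^r,0)$. The first two assertions now follow from \eqref{eq:siersma}. For the last one, apply the first at $(y,u)$, using the openness of versality.
\end{proof}

In particular, if $\mu_I(f)=0$, then all the multigerms of all small perturbations of $f$ have image Milnor number zero.

We need to know that $\Gamma$ contains every unstable point. This is the main statement of \cite{GN}. We give a different proof of it, for the reason explained in Remark \ref{rem:GN}. It takes three lemmas.

\begin{lemma}\label{smoothing}
If all the branches of $f$ have corank at most $3$, there is an unfolding $f_t$ such that $f_t^{-1}(0)$ consists of $m$ distinct points for $t\neq0$.
\end{lemma}

\begin{proof}
Each local factor of $Q$ is a quotient of $\CC\{x_1,x_2,x_3\}$ by an ideal with at most four generators. Such an ideal is a complete intersection or is linked to a Gorenstein ideal of height three, so it is in the linkage class of a complete intersection \cite{BE,Wat}. Finite algebras with this property are smoothable, because linkage preserves smoothability (see \cite[Section 5]{JRS}). Embed a smoothing of $Q$ in $\CC^n\times\CC$ by lifting the coordinates. By flatness and Nakayama's lemma, the $n+1$ components of $f$ lift to generators of its ideal. These lifts define $f_t$.
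\end{proof}

Consider a stabilisation $\hat F(x,s)=(f_s(x),s)$ of $f$, with image $\cX$, and put $\cG=\hat F_*\QQ$. Let $\phi$ be the vanishing cycle functor of $s$, normalised so that $H^q(\phi\,\QQ_{\cX})_0=\widetilde H^q(X_s;\QQ)$. The next lemma is a sheaf-theoretic form of arguments of Goryunov and Mond \cite{GM} and Houston \cite{Ho}.

\begin{lemma}\label{alternating}
We have $\dim H^{n+1-m}\big(\phi\,{\textstyle\bigwedge^m}\cG\big)_0\le\mu_I(f)$.
\end{lemma}

\begin{proof}
The fibres of $\hat F$ have at most $m$ points. Hence, exterior multiplication by the section $1$ gives an exact sequence
\[
0\to\QQ_{\cX}\to\cG\to{\textstyle\bigwedge^2}\cG\to\dots\to{\textstyle\bigwedge^m}\cG\to0,
\]
and there is a spectral sequence
\[
E_1^{k-1,q}=H^q\big(\phi\,{\textstyle\bigwedge^k}\cG\big)_0\ \Longrightarrow\ \widetilde H^{k-1+q}(X_s;\QQ).
\]
The sheaf $\bigwedge^k\cG$ is a direct summand of $\cG^{\otimes k}$, the direct image of the constant sheaf on the $k$-fold fibre product of $\hat F$. This fibre product is defined by $(k-1)(n+2)$ equations in a manifold of dimension $k(n+1)$. Restriction to the zero set of a function lowers perverse degrees by at most one, while finite direct images and $\phi[-1]$ are exact for the perverse $t$-structure (see \cite[Chapter 5]{Di}). Therefore $\phi\bigwedge^k\cG\in{}^pD^{\ge n+1-k}$.

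This complex is supported at the origin, since $\hat F$ is a trivial unfolding at the other points. So $E_1$ vanishes in total degrees less than $n$. The term $E_1^{m-1,n+1-m}$ has total degree $n$ and lies in the last column, hence it survives.
\end{proof}

The following dimension count is modelled on the one used for free divisors in \cite{DM}.

\begin{lemma}\label{top}
Suppose that $f$ is unstable, that its branches have corank at most $3$, and that $|S|<m\le n+1$. Then $\mu_I(f)>0$.
\end{lemma}

\begin{proof}
Put $d=n+1-m$. Let $Z^\circ$ be the set of points with $m$ distinct preimages under the versal unfolding $F$, and let $Z$ be its reduced closure. Since $F$ is stable, $Z^\circ$ is a manifold of dimension $d+r$. By Lemma \ref{smoothing}, $0\in Z$. All the fibres of $F$ over $Z$ have length $m$, so $B=F_*\OO\otimes\OO_Z$ is a free $\OO_Z$-module, with a basis $\beta_1,\dots,\beta_m\in M$. If $\delta=\det(\tr(\beta_i\beta_j))$ is the discriminant of the algebra $B$, then $Z^\circ=\{\delta\neq0\}$.

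For $\xi\in B^n$, put $\xi(\beta_i)=\sum_j\xi_j\,\partial\beta_i/\partial x_j$, and let $\tr\xi$ be the trace of the endomorphism $\beta_i\mapsto\xi(\beta_i)$ of $B$. Consider the map of vector bundles
\[
\Psi:\OO_Z^{n+1}\oplus B^n\to B^{n+1}\oplus\OO_Z,\qquad
(\eta,\xi)\mapsto(df_u\cdot\xi-\eta,\ \tr\xi),
\]
and the set $V\subset Z$ where it is not surjective. By \eqref{eq:stable}, the first component $\Psi_1$ is surjective at $(y,u)$ exactly when $(f_u)_y$ is stable. In particular, $0\in V$. The two bundles have ranks $n+1+nm$ and $(n+1)m+1$, so $V$ has codimension at most $d$ in $Z$. Thus $\dim_0V\ge r$.

Now let $z=(y,u)\in Z$ be a point where $(f_u)_y$ is stable. If $\delta(z)=0$, the algebra $B_z$ is not reduced. By (a), it has an Euler derivation $\epsilon$ with positive trace. For $\xi_j=\epsilon(x_j)$ we get $\Psi(0,\xi)=(0,\tr\epsilon)$, so $z\notin V$.

If $\delta(z)\neq0$, let $x^{(1)},\dots,x^{(m)}$ be the preimages. The kernel of $\Psi_1$ is the tangent space to the fibre $Z_u^\circ$, with $\xi$ recording the velocities of the preimages. Since $\delta=\det\big(\beta_i(x^{(j)})\big)^2$, on this kernel we have $2\tr\xi=d\delta/\delta$. So $z\in V$ if and only if $z$ is a critical point of $\delta|_{Z^\circ_u}$.

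By the curve selection lemma, it follows that $V\cap\{u=0\}=\{0\}$. Hence $V\to(\CC^r,0)$ is finite and surjective. For $u$ outside the bifurcation set, $\delta|_{Z_u^\circ}$ therefore has a finite and nonempty critical set. Let $\nu>0$ be the sum of its Milnor numbers (the number of points if $d=0$).

We apply Morse theory to $|\delta|$ on $Z_u$, inside a closed Milnor ball, as in \cite{Si}. At the critical points of its restriction to the boundary of $Z_u^\circ$, the gradient of $|\delta|$ points outwards. For $u=0$ this follows from the curve selection lemma, and it persists for small $u$ away from $\{\delta=0\}$. Near $\{\delta=0\}$ there are no such points, by Thom's condition for $\delta|_{Z_0}$. Indeed, along the sphere the family is locally trivial and $\delta$ changes only by a unit, which does not change the limits of the tangent spaces to its fibres. Thus $Z_u$ is obtained, up to homotopy, by attaching $\nu$ cells of dimension $d$ to a regular neighbourhood of $Z_u\cap\{\delta=0\}$.

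Take as stabilisation the restriction of $F$ to a general line in $\CC^r$. The sheaf $\bigwedge^m\cG$ is the extension by zero of a rank one local system on the part of $Z^\circ$ over this line. Its stalk at the origin is zero, because $|S|<m$. Hence $H^d(\phi\bigwedge^m\cG)_0$ has dimension $\nu$, and Lemma \ref{alternating} applies.
\end{proof}

\begin{theorem}[cf.\ \cite{GN}]\label{weak}
If $f$ is unstable, then $\mu_I(f)>0$.
\end{theorem}

\begin{proof}
Suppose not. Among the unstable admissible germs with $\mu_I=0$, choose $f$ with $m-|S|$ minimal. By Lemma \ref{polar}, small perturbations preserve the condition $\mu_I=0$, and they do not increase $m$.

Assume that some branch has corank at least $4$, so that $n\le14$. After adding small linear and quadratic terms to this branch, we can write it as $(\varphi(x,w),w)$, where $x\in\CC^4$ and $\varphi(x,0)=q(x,x)+O(|x|^3)$. Here $q:\CC^4\times\CC^4\to\CC^5$ is symmetric bilinear and $q(x,x)\ne0$ for $x\neq0$. The new multigerm is unstable by (b), and is still minimal.

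Five bilinear equations have a common zero in $\mathbb P^3\times\mathbb P^3$. So $q(p,v)=0$ for some nonzero $p,v$, which must be independent. Choose linear forms with $l(p)=l'(v)=1$ and $l(v)=l'(p)=0$, and put
\[
\varphi_t(x,w)=\varphi(x,w)-\frac{l(x)}{t}\Big(\varphi(tp,0)+l'(x)\,d_x\varphi_{(tp,0)}(v)\Big).
\]
Both terms in the parenthesis are $O(t^2)$, so this defines an unfolding. For $t\neq0$ the points $(0,0)$ and $(tp,0)$ map to the origin. At the first, the kernel of the differential contains $\ker l$. At the second, it contains $v$. Since $13+3>n+1$, the resulting multigerm is unstable by (b). It has more branches than $f$, which contradicts minimality.

So all the coranks are at most $3$, and three cases remain.

If $m\ge n+2$, we apply Lemma \ref{smoothing} and then translate $m-n-2$ branches off the origin. This gives a germ with $\mu_I=0$ and $m=|S|=n+2$. For that germ, $\bigwedge^m\cG$ is nonzero and supported at the origin, so $H^{-1}(\phi\bigwedge^m\cG)_0\ne0$. This contradicts Lemma \ref{alternating}.

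If $m=|S|\le n+1$, the branches are smooth hypersurfaces, transverse to each other except at the origin. Their intersection is a singular complete intersection of dimension $n+1-m$ with isolated singularity. Its Milnor number is positive and equals $\dim H^{n+1-m}(\phi\bigwedge^m\cG)_0$, again contradicting Lemma \ref{alternating}.

The case $|S|<m\le n+1$ is excluded by Lemma \ref{top}.
\end{proof}

We can now construct the first ideal. The key is an inequality of Ma, Quy and Smirnov \cite[Theorem 6]{MQS}: in a formally equidimensional Noetherian local ring, the colength of an integrally closed ideal primary to the maximal ideal is at most its Samuel multiplicity. No Cohen--Macaulay hypothesis is required.

\begin{proposition}\label{q}
Suppose that $f$ is unstable and let $F$ be a versal unfolding. There is a proper ideal $\mathfrak q\subset R$ with $\ell(R/\mathfrak q)\le\mu_I(f)$ such that every $h\in\mathfrak q$ satisfies
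\[
|h(y)|\lesssim|u|
\]
on the set of points $(y,u)$ near the origin where $(f_u)_y$ is unstable.
\end{proposition}

\begin{proof}
By Theorem \ref{weak} and Lemma \ref{polar}, the unstable points lie in $\Gamma$. Let $\mathfrak u$ be the integral closure of $(u_1,\dots,u_r)$ in $\OO_{\Gamma,0}$, and let $\mathfrak q$ be its preimage in $R$. The elements of $\mathfrak q$ satisfy the required inequality on $\Gamma$. The analytic local ring $\OO_{\Gamma,0}$ is equidimensional, hence formally equidimensional. So
\[
\ell(R/\mathfrak q)\le\ell(\OO_{\Gamma,0}/\mathfrak u)\le e(\mathfrak u)=\deg(\Gamma\to\CC^r)\le\mu_I(f).\qedhere
\]
\end{proof}

\begin{remark}\label{rem:GN}
In the arXiv version of \cite{GN}, Theorem \ref{weak} is deduced from the fact that a logarithmic characteristic variety $LC(G)$ has dimension $n+3$. The deduction requires the point $D\pi(0)$ to lie on a component of that dimension, and we were not able to extract this from the argument given there. This is why we have included a proof.
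\end{remark}

\section{Monodromy and the equation of the image}\label{sec:mono}

By finite determinacy, we assume from now on that $f:\CC^n\to\CC^{n+1}$ is a finite polynomial map with $f^{-1}(0)=S$. Indeed, the components of a general polynomial map of large degree with prescribed jets at $S$ have no other common zero in $\mathbb P^n$. We can then take $g$ to be a polynomial.

By (a) and the monodromy theorem, there are positive integers $N$ and $\kappa$, depending only on $n$, with the following property. For the image of any admissible stable germ, $(t^N-1)^\kappa$ annihilates the monodromy on the cohomology of the Milnor fibre. We put
\[
P(t)=(t^N-1)^{\kappa(n+1)},\qquad D=\deg P.
\]
Let $H$ be the total complex cohomology of the Milnor fibre of $g$ at the origin, $\sigma$ its monodromy, and $H_\lambda$ the generalised eigenspaces of $\sigma$.

\begin{lemma}\label{eigen}
We have $\sum_{\lambda^N\neq1}\dim H_\lambda\le D\,\mu_I(f)$.
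\end{lemma}

\begin{proof}
We use the setting of \cite{Si}. Fix a Milnor ball and a disc for $g$, and then a small $u$ with $f_u$ stable. The function $g_u$ is a fibration over the complement of $0$ and its other critical values in the disc. Over the boundary circle it is isomorphic to the Milnor fibration of $g$. Hence $\sigma=\sigma'\sigma_0$, where $\sigma_0$ is the monodromy around $0$ and $\sigma'$ is the product of the monodromies around the nonzero critical values. By Picard--Lefschetz theory and \eqref{eq:siersma}, $\sigma'-1$ has rank at most $\mu_I(f)$. So the same is true of $\sigma-\sigma_0$.

The pair $(H,\sigma_0)$ is the hypercohomology of the nearby cycle complex of $g_u$ on $X_u$. This complex has cohomology sheaves in degrees $0,\dots,n$. Each is annihilated by $(\sigma_0^N-1)^\kappa$, because $f_u$ is stable. Hence $P(\sigma_0)=0$. For suitable polynomials $P_i$, we get
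\[
P(\sigma)=P(\sigma)-P(\sigma_0)=\sum_{i=0}^{D-1}\sigma^i(\sigma-\sigma_0)P_i(\sigma_0).
\]
Thus $P(\sigma)$ has rank at most $D\mu_I(f)$. It is invertible on $H_\lambda$ when $\lambda^N\ne1$, and the lemma follows.
\end{proof}

Fix a rational number $c$ with $0<c<1/N$ which is smaller than the log canonical threshold of the image of every admissible stable germ. Fix a positive integer $K$ with $c(K+1)\ge n+2$, and put $b=(K+1)(n+1)$. These numbers depend only on $n$. Let $\mathfrak d\subset R$ be the ideal generated by $g$ and its partial derivatives of order at most $K$.

We use the Brian\c con--Skoda theorem \cite{BS} in the following form: if $|h|\lesssim\max_i|\varphi_i|$ near a point of a complex manifold of dimension $k$, then $h^k$ lies in the ideal generated by the germs $\varphi_i$.

\begin{proposition}\label{j}
There is an ideal $\mathfrak j\subset R$ with $\ell(R/\mathfrak j)\le D\,\mu_I(f)$ such that $h^b\in\mathfrak d$ for all $h\in\mathfrak j$.
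\end{proposition}

\begin{proof}
Let $\cJ(g^\alpha)$ be the multiplier ideal, consisting of the germs $h$ for which $|h|^2|g|^{-2\alpha}$ is integrable near the origin. We take $\mathfrak j=\cJ(g^c)$.

For $0<\alpha\le c$, the multiplier ideal sheaf is trivial in a punctured neighbourhood of the origin, because $f$ is stable there. Hence $\ell\big(\cJ(g^{\alpha-\varepsilon})/\cJ(g^\alpha)\big)$, for $0<\varepsilon\ll1$, is the inner jump multiplicity of $\alpha$ in the sense of Budur. The main theorem of \cite{Bu} says that, for $\alpha\in(0,1]$, this multiplicity is the coefficient of $t^\alpha$ in the Hodge spectrum of $g$. The singularity need not be isolated.

That coefficient is an alternating sum of dimensions of Hodge graded pieces of $H_\lambda$, one in each cohomological degree, where $\lambda=e^{-2\pi i\alpha}$. So it is at most $\dim H_\lambda$. As $0<\alpha<1/N$, these eigenvalues are distinct and satisfy $\lambda^N\neq1$. Summing over the jumps and using Lemma \ref{eigen} gives $\ell(R/\mathfrak j)\le D\mu_I(f)$.

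For the second assertion we can assume $\mathfrak d\neq R$. Define $\rho(y)\ge0$ by
\[
\rho(y)^{K+1}=\max_{|\gamma|\le K}|\partial^\gamma g(y)|,
\]
so that $\rho(0)=0$. By Taylor's formula, $|g|\lesssim\rho(y)^{K+1}$ on the ball $B_y$ with centre $y$ and radius $\rho(y)$. If $h\in\mathfrak j$ and $\rho=\rho(y)>0$, the mean value inequality gives
\[
|h(y)|^2\lesssim\rho^{-2(n+1)}\int_{B_y}|h|^2
\lesssim\rho^{2c(K+1)-2(n+1)}\int_{B_y}|h|^2|g|^{-2c}\lesssim\rho^2.
\]
By continuity, $|h|^{K+1}\lesssim\max_{|\gamma|\le K}|\partial^\gamma g|$ near the origin. The Brian\c con--Skoda theorem now gives $h^b\in\mathfrak d$.
\end{proof}

\section{The $\eqA_e$-codimension and the image Milnor number}\label{sec:main}

The $R$-module $M$ has a square presentation matrix $\Lambda$, and we can assume $\det\Lambda=g$ (see \cite{MP}). Let
\[
(g)=\cF_0\subset\cF_1\subset\cF_2\subset\cdots
\]
be its Fitting ideals. A partial derivative of a minor of $\Lambda$ is a combination of minors of size one less. Hence
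\begin{equation}\label{eq:fitting}
\mathfrak d\subset\cF_K,\qquad\text{and also}\qquad\cF_0T^1=0.
\end{equation}
The size of $\Lambda$ is not bounded in terms of $n$. However, we will control $\cF_kT^1/\cF_{k-1}T^1$ by a matrix whose size depends only on $n$ and $k$.

Fix $k\ge1$. Let $A=\CC[a,y]$, where $a=(a_{ij})\in\CC^{nk}$ and $y\in\CC^{n+1}$, and put
\[
\chi_j=z_j^k+a_{1j}z_j^{k-1}+\dots+a_{kj},\qquad
A'=A[z_1,\dots,z_n]/(\chi_1,\dots,\chi_n).
\]
The $A$-module $A'$ is free of rank $k^n$.

\begin{definition}
For a polynomial map $p:\CC^n\to\CC^{n+1}$, we define the $A$-module
\[
E_k(p)=\frac{(A')^{n+1}}{dp(z)\cdot(A')^n+\sum_i\big(p_i(z)-y_i\big)(A')^{n+1}+A^{n+1}},
\]
and we denote by $I_k(p)\subset A$ its zeroth Fitting ideal.
\end{definition}

The fibre of $E_k(p)$ at $(a,y)$ measures the failure of \eqref{eq:stable} on the part of $p^{-1}(y)$ which lies in the finite scheme $\{\chi_1=\dots=\chi_n=0\}$.

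\begin{lemma}\label{graded}
Let $h\in R$. If $h\in I_k(f)\,\OO_{\CC^{nk}\times\CC^{n+1},(a,0)}$ for every $a\in\CC^{nk}$, then $h\,\cF_kT^1\subset\cF_{k-1}T^1$.
\end{lemma}

\begin{proof}
Let $U=\bigwedge_R^kM$. We let the $a_{ij}$ act on $U$ by requiring that
\[
\chi_j\cdot(v_1\wedge\dots\wedge v_k)=(z_j-x_j)v_1\wedge\dots\wedge(z_j-x_j)v_k
\]
in $U[z]$, where $x_j\in M$ are the source coordinates. These operators are multiplications by symmetric tensors of $M^{\otimes k}$, so they commute. Thus $U$ is a module over $R[a]$, and in particular over $A$.

The image of $R[a]$ in $\operatorname{End}_R(U)$ is a finite $R$-algebra. So it is a finite product of quotients of local rings $\OO_{\CC^{nk}\times\CC^{n+1},(a,0)}$, and in this algebra $h$ belongs to the ideal generated by $I_k(f)$. Since $I_k(f)$ annihilates $E_k(f)$, we see that $h$ annihilates $U\otimes_AE_k(f)$. It is now enough to show that $\cF_kT^1/\cF_{k-1}T^1$ is a sum of $R$-linear images of this module.

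Choose a surjection $R^l\to M$ with $l\ge k$, and write $\tilde v$ for a lift of $v\in M$. For relations $\rho_1,\dots,\rho_{l-k}$ in its kernel, define
\[
\Delta:U\to\cF_k/\cF_{k-1},\qquad
v_1\wedge\dots\wedge v_k\mapsto\det(\rho_1,\dots,\rho_{l-k},\tilde v_1,\dots,\tilde v_k).
\]
This is well defined, because changing a lift changes the determinant by an element of $\cF_{k-1}$. As the relations vary, the images of the maps $\Delta$ generate $\cF_k/\cF_{k-1}$.

Let $z_j$ act on $M$ as $x_j$, and consider the $R[z]$-linear map
\[
\Theta:U[z]\to M/\cF_{k-1}M,\qquad\omega z^\gamma\mapsto\Delta(\omega)x^\gamma.
\]
It vanishes on $(f_i(z)-y_i)U[z]$. We claim that it also vanishes on $\chi_jU[z]$. By multilinearity, $\Theta(\chi_j\cdot v_1\wedge\dots\wedge v_k)$ is the class of
\[
\det\big(\rho_1,\dots,\rho_{l-k},\ x_j\tilde v_1-\widetilde{x_jv_1},\dots,x_j\tilde v_k-\widetilde{x_jv_k}\big),
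\]
a determinant with entries in $M$. All its columns lie in the kernel of the $M$-linear surjection $M^l\to M$ induced by $R^l\to M$. So it is zero, and the claim follows.

Hence $\Theta$ factors through $U\otimes_AA'$. Applied to each of the $n+1$ components, it sends $U\otimes df\cdot(A')^n$ into the image of $df\cdot M^n$, and $U\otimes A^{n+1}$ into the image of $R^{n+1}$. Therefore it induces an $R$-linear map
\[
U\otimes_AE_k(f)\to\cF_kT^1/\cF_{k-1}T^1.
\]
The monomials $x^\gamma$ span $Q$, so they generate $M$ over $R$. Consequently the images of these maps generate $\cF_kT^1/\cF_{k-1}T^1$.
\end{proof}

Let $\cP_k$ be the space of polynomial maps $\CC^n\to\CC^{n+1}$ of degree less than $2k$ in each variable. Assume that $f$ is unstable. We choose the versal unfolding
\[
f_u=f+u_1\varphi_1+\dots+u_r\varphi_r,
\]
where the $\varphi_i$ are polynomial maps which span $T^1$ and include a basis of $\cP_K$. Let $\mathfrak q$ be the ideal given by Proposition \ref{q} for this unfolding.

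The next proof passes from a \L ojasiewicz inequality to ideal membership, as in analytic proofs of the effective Nullstellensatz \cite{Br}.

\begin{lemma}\label{exponent}
For $1\le k\le K$ there is an integer $L_k$, depending only on $n$ and $k$, such that $h^{L_k}\cF_kT^1\subset\cF_{k-1}T^1$ for all $h\in\mathfrak q$.
\end{lemma}

\begin{proof}
For $p\in\cP_k$, the monomial basis of $A'$ gives a presentation matrix of $E_k(p)$ whose entries are polynomials in $(a,y,p)$. Let $\Phi(a,y,p)$ be the vector of its minors of size $(n+1)k^n$, and let
\[
W=\Phi^{-1}(0)\subset\CC^{nk}\times\CC^{n+1}\times\cP_k.
\]
By the \L ojasiewicz inequality for polynomials \cite{JKS}, there is a positive integer $\vartheta$ such that
\[
\operatorname{dist}(\,\cdot\,,W)^\vartheta\lesssim|\Phi|
\]
near every point of $W$. Since $\Phi$ depends only on $n$ and $k$, so does $\vartheta$. We put $L_k=\vartheta\,(nk+n+1)$.

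Let $p_a\in\cP_k$ be the remainder of $f(z)$ on division by $\chi_1^2,\dots,\chi_n^2$. It depends polynomially on $a$. Maps that are congruent modulo the $\chi_j^2$ have the same image in $(A')^{n+1}$, and so do their first derivatives. Hence $I_k(f)$ is generated by the components of $\Phi(a,y,p_a)$. By Lemma \ref{graded} and the Brian\c con--Skoda theorem, it is enough to prove that
\begin{equation}\label{eq:loj}
|h(y)|^\vartheta\lesssim|\Phi(a,y,p_a)|
\end{equation}
near each point $(a^0,0)$. We can assume $(a^0,0,p_{a^0})\in W$, as otherwise this is clear.

For $(a,y)$ near $(a^0,0)$, let $(a',y',p')$ be a point of $W$ closest to $(a,y,p_a)$, and let $\varepsilon$ be the distance between them. Put $q=p'-p_{a'}\in\cP_k$. Then
\[
|q|\le|p'-p_a|+|p_a-p_{a'}|\lesssim\varepsilon.
\]
At the parameter $a'$ we have $f+q\equiv p'$ modulo the $\chi_j^2$. So the fibre of $E_k(f+q)$ at $(a',y')$ is nonzero.

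The common zeros of the $\chi_j$ stay in a compact set. Since $f^{-1}(0)=S$, those which $f+q$ maps to $y'$ are close to $S$. Hence $\CC[z]/(\chi_1,\dots,\chi_n,f+q-y')$ is a quotient of the algebra $Q$ of the multigerm $(f+q)_{y'}$. It follows that \eqref{eq:stable} fails for this multigerm, so it is unstable.

Now $f+q=f_u$ for some $u$ with $|u|\lesssim\varepsilon$. Proposition \ref{q} gives $|h(y')|\lesssim\varepsilon$. As $|y-y'|\le\varepsilon$, we get $|h(y)|\lesssim\varepsilon$, and \eqref{eq:loj} follows.
\end{proof}

Our ideals have small colength in the target, whereas $T^1$ is a quotient of a free module on the source. The last lemma compares the two colengths with no loss depending on the multiplicity of $f$.

\begin{lemma}\label{source}
Let $w_0,\dots,w_n$ be a system of parameters of $R$, generating an ideal of colength $e$. Suppose that the $b$-th power of every $\CC$-linear combination of them lies in $\mathfrak d$. Then, after a general linear change of the $w_i$,
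\[
\ell\big(M/(w_1,\dots,w_n)M\big)\le(b+K)\,e.
\]
\end{lemma}

\begin{proof}
The map $w:(\CC^{n+1},0)\to(\CC^{n+1},0)$ is finite and flat of degree $e$. Let $\operatorname{Nm}(g)\in\CC\{w_0,\dots,w_n\}$ be the norm of $g$. After a general linear change, the $w_0$-axis is not contained in the tangent cone of the branch locus of $w$, nor in that of $\{\operatorname{Nm}(g)=0\}$.

Substitute $w=(t,t\zeta_1,\dots,t\zeta_n)$. Near $(t,\zeta)=0$, the equations of both hypersurfaces become powers of $t$ times units. So the covering is unramified for $t\ne0$, and its sheets $y=\gamma_1,\dots,\gamma_e$ are convergent series in $t^{1/e!}$ and $\zeta$. For $\varphi\in R$, let $v_i(\varphi)\ge0$ be the order in $t$ of $\varphi\circ\gamma_i$.

The operators
\[
\frac{\partial}{\partial w_0}=\frac{\partial}{\partial t}-\frac1t\sum_j\zeta_j\frac{\partial}{\partial\zeta_j},
\qquad
\frac{\partial}{\partial w_j}=\frac1t\frac{\partial}{\partial\zeta_j}\quad(j\ge1)
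\]
lower the order in $t$ by at most one. By the chain rule, each $\partial/\partial y_l$ is a combination of them with coefficients in $R$. Hence $v_i(\partial\varphi/\partial y_l)\ge v_i(\varphi)-1$, and $v_i\ge v_i(g)-K$ on $\mathfrak d$. Since $w_0^b\in\mathfrak d$ and $v_i(w_0)=1$, we obtain $v_i(g)\le b+K$. Therefore $\operatorname{Nm}(g)=\prod_ig\circ\gamma_i$ is a unit times a power of $t$ with exponent at most $(b+K)e$.

Finally, $R/(w_1,\dots,w_n)$ is free over $\CC\{w_0\}$, and $M/(w_1,\dots,w_n)M$ is the cokernel of $\Lambda$ over this ring. Its length is the order of the determinant of $\Lambda$ as a $\CC\{w_0\}$-linear map. That determinant is $\operatorname{Nm}(g)(w_0,0,\dots,0)$.
\end{proof}

\begin{theorem}\label{main}
For each $n\ge1$ there is an integer $C_n$ with the following property. If $f:(\CC^n,S)\to(\CC^{n+1},0)$ is $\eqA$-finite, and it has corank at most one or $(n,n+1)$ are nice dimensions, then
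\[
\aecodim(f)\le C_n\,\mu_I(f).
\]
More precisely, there is an ideal $\mathfrak c\subset R$ such that
\[
\mathfrak c\,\theta(f)\subset T\eqA_ef
\qquad\text{and}\qquad
\ell\big(\theta(f)/\mathfrak c\,\theta(f)\big)\le C_n\,\mu_I(f).
\]
\end{theorem}

\begin{proof}
If $f$ is stable we take $\mathfrak c=R$. Otherwise, let $\mathfrak w=\mathfrak q\cap\mathfrak j$. By Propositions \ref{q} and \ref{j}, this is a proper ideal of colength at most $(D+1)\mu_I(f)$. Choose $w_0,\dots,w_n\in\mathfrak w$ generating a reduction of $\mathfrak w$. The colength $e$ of this reduction is the Samuel multiplicity of $\mathfrak w$, so Lech's inequality \cite{Lech} gives
\[
e\le(n+1)!\;\ell(R/\mathfrak w)\le(n+1)!\,(D+1)\,\mu_I(f).
\]
By Proposition \ref{j}, Lemma \ref{source} applies to the $w_i$, and we make the linear change it requires.

Put $L=b+L_1+\dots+L_K$. If $h\in\mathfrak w$, then $h^b\in\cF_K$ by Proposition \ref{j} and \eqref{eq:fitting}. Applying Lemma \ref{exponent} for $k=K,\dots,1$, we obtain
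\[
h^LT^1\subset h^{L_1+\dots+L_K}\cF_KT^1\subset\cF_0T^1=0.
\]
Hence $\mathfrak c=(w_1^L,\dots,w_n^L)$ satisfies $\mathfrak c\,\theta(f)\subset T\eqA_ef$. By Lemma \ref{source}, $w_1,\dots,w_n$ is a system of parameters, and so a regular sequence, in each local factor of $M$. Therefore
\[
\ell\big(\theta(f)/\mathfrak c\,\theta(f)\big)=(n+1)L^n\,\ell\big(M/(w_1,\dots,w_n)M\big)\le(n+1)L^n(b+K)\,e.
\]
The theorem follows with
\[
C_n=(n+1)\,(n+1)!\,L^n\,(b+K)\,(D+1),
\]
in which every factor depends only on $n$.
\end{proof}

\begin{remark}
For weighted homogeneous germs in the nice dimensions, it is known that $\mu_I(f)\le\aecodim(f)$ (see \cite{FNP}). So for these germs the ratio of the two invariants lies between $1$ and an absolute constant. Since their codimension is unbounded, the linear bound of Theorem \ref{main} cannot be replaced by a sublinear one. We make no claim about the best value of $C_n$.
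\end{remark}

\begin{corollary}
An unstable admissible germ $f$ is $4C_n\mu_I(f)$-determined.
\end{corollary}

\begin{proof}
Put $k=C_n\mu_I(f)$ and let $\mathfrak m$ be the Jacobson radical of $M$. The ideal $\mathfrak c$ is proper, and $\mathfrak m^k\subset\mathfrak cM$ because $\ell(M/\mathfrak cM)\le k$. So
\[
\mathfrak m^{2k}\theta(f)\subset\mathfrak c^2\theta(f)\subset\mathfrak m_R\,T\eqA_ef\subset T\eqA f.
\]
A germ with $\mathfrak m^{j+1}\theta(f)\subset T\eqA f$ is $(2j+1)$-determined (see \cite[Theorem 1.2]{Wall} and \cite[Chapter 6]{MN}), and the result follows.
\end{proof}

\begin{corollary}
There is a constant $C_n'$ such that the multiplicity $\nu$ of the image of any unstable admissible germ $f$ satisfies $\nu^{n+1}\le C_n'\,\mu_I(f)$. The exponent $n+1$ is optimal.
\end{corollary}

\begin{proof}
If $\nu\le2K$, it is enough to use $\mu_I(f)\ge1$. If $\nu>2K$, the elements of $\mathfrak d$ have order at least $\nu/2$. By Proposition \ref{j}, those of $\mathfrak j$ have order at least $\nu/(2b)$, so
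\[
\frac{1}{(n+1)!}\Big(\frac{\nu}{2b}\Big)^{n+1}\le\ell(R/\mathfrak j)\le D\,\mu_I(f).
\]
For optimality, take the multigerm formed by $\nu$ general hyperplanes through the origin. It is $\eqA$-finite, and the image of a stable perturbation is a general affine arrangement. Hence $\mu_I=\binom{\nu-1}{n+1}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BO} I. Breva Ribes and R. Oset Sinha, \emph{Augmentation of singularities: $\mu/\tau$-type conjectures and simplicity}.

\bibitem{BS} J. Brian\c con and H. Skoda, \emph{Sur la cl\^oture int\'egrale d'un id\'eal de germes de fonctions holomorphes en un point de $\CC^n$}, C. R. Acad. Sci. Paris S\'er. A 278 (1974), 949--951.

\bibitem{Br} W. D. Brownawell, \emph{Bounds for the degrees in the Nullstellensatz}, Ann. of Math. 126 (1987), 577--591.

\bibitem{BE} D. A. Buchsbaum and D. Eisenbud, \emph{Algebra structures for finite free resolutions, and some structure theorems for ideals of codimension 3}, Amer. J. Math. 99 (1977), 447--485.

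\bibitem{Bu} N. Budur, \emph{On Hodge spectrum and multiplier ideals}, Math. Ann. 327 (2003), 257--270.

\bibitem{CMW} T. Cooper, D. Mond and R. Wik Atique, \emph{Vanishing topology of codimension 1 multi-germs over $\mathbb R$ and $\CC$}, Compositio Math. 131 (2002), 121--160.

\bibitem{DM} J. Damon and D. Mond, \emph{$\eqA$-codimension and the vanishing topology of discriminants}, Invent. Math. 106 (1991), 217--242.

\bibitem{dJvS} T. de Jong and D. van Straten, \emph{Disentanglements}, Lecture Notes in Math. 1462, Springer, 1991, 199--211.

\bibitem{Di} A. Dimca, \emph{Sheaves in topology}, Springer, 2004.

\bibitem{FNP} J. Fern\'andez de Bobadilla, J. J. Nu\~no-Ballesteros and G. Pe\~nafort Sanchis, \emph{A Jacobian module for disentanglements and applications to Mond's conjecture}, Rev. Mat. Complut. 32 (2019), 395--418.

\bibitem{GN1} R. Gim\'enez Conejero and J. J. Nu\~no-Ballesteros, \emph{The image Milnor number and excellent unfoldings}, arXiv:2003.10795.

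\bibitem{GN} R. Gim\'enez Conejero and J. J. Nu\~no-Ballesteros, \emph{A weak version of Mond's conjecture}, arXiv:2207.01735.

\bibitem{GM} V. Goryunov and D. Mond, \emph{Vanishing cohomology of singularities of mappings}, Compositio Math. 89 (1993), 45--80.

\bibitem{Ho} K. Houston, \emph{Local topology of images of finite complex analytic maps}, Topology 36 (1997), 1077--1121.

\bibitem{JRS} J. Jelisiejew, R. Ramkumar and A. Sammartano, \emph{The Hilbert scheme of points on a threefold: broken Gorenstein structures and linkage}, arXiv:2409.17009.

\bibitem{JKS} S. Ji, J. Koll\'ar and B. Shiffman, \emph{A global \L ojasiewicz inequality for algebraic varieties}, Trans. Amer. Math. Soc. 329 (1992), 813--818.

\bibitem{Lech} C. Lech, \emph{Note on multiplicities of ideals}, Ark. Mat. 4 (1960), 63--86.

\bibitem{MQS} L. Ma, P. H. Quy and I. Smirnov, \emph{Colength, multiplicity, and ideal closure operations}, Comm. Algebra 48 (2020); arXiv:1907.00951.

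\bibitem{Mather} J. N. Mather, \emph{Stability of $C^\infty$ mappings VI: the nice dimensions}, Lecture Notes in Math. 192, Springer, 1971, 207--253.

\bibitem{Mond91} D. Mond, \emph{Vanishing cycles for analytic maps}, Lecture Notes in Math. 1462, Springer, 1991, 221--234.

\bibitem{Mond95} D. Mond, \emph{Looking at bent wires: $\eqA_e$-codimension and the vanishing topology of parametrized curve singularities}, Math. Proc. Cambridge Philos. Soc. 117 (1995), 213--222.

\bibitem{MN} D. Mond and J. J. Nu\~no-Ballesteros, \emph{Singularities of mappings}, Grundlehren Math. Wiss. 357, Springer, 2020.

\bibitem{MP} D. Mond and R. Pellikaan, \emph{Fitting ideals and multiple points of analytic mappings}, Lecture Notes in Math. 1414, Springer, 1989, 107--161.

\bibitem{Ri} R. Rim\'anyi, \emph{Mond's conjecture for corank-one maps from $\CC^3$ to $\CC^4$}, arXiv:2610.03331.

\bibitem{Si} D. Siersma, \emph{Vanishing cycles and special fibres}, Lecture Notes in Math. 1462, Springer, 1991, 292--301.

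\bibitem{Wall} C. T. C. Wall, \emph{Finite determinacy of smooth map-germs}, Bull. London Math. Soc. 13 (1981), 481--539.

\bibitem{Wat} J. Watanabe, \emph{A note on Gorenstein rings of embedding codimension three}, Nagoya Math. J. 50 (1973), 227--232.

\end{thebibliography}

\end{document}
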